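\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\epsilon}
\newcommand{\HUL}{{\bf HUL}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Lowering entropy over subsets by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Ye and Zhang proved that a topological dynamical system with
finite entropy has compact subsets of every intermediate entropy, and
that a system is hereditarily uniformly lowerable exactly when it is
asymptotically $h$-expansive.

We give short self-contained proofs of both results, for all
continuous maps, and with the dimensional entropy also prescribed in
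the first one. They rest on one counting lemma for separated sets,
and use neither invariant measures nor extensions of the system.
\end{abstract}

\maketitle

\section{Introduction}

In what follows a {\it topological dynamical system} (TDS) is a pair
$(X,T)$, where $(X,d)$ is a non-empty compact metric space and
$T:X\to X$ is continuous. The map need not be injective or surjective.
Shub and Weiss \cite{SW} and Lindenstrauss \cite{L} studied whether
the entropy of a TDS can be lowered by passing to a factor. Huang, Ye
and Zhang \cite{HYZ1} considered subsets in place of factors. Writing
$h(T,K)$ for the topological entropy of $K\subseteq X$, they introduced
the following properties.

\begin{defn}
A TDS $(X,T)$ is called
\begin{enumerate}
\item {\it lowerable} if every $h\in[0,h(T,X)]$ is the entropy of some
non-empty compact subset of $X$;
\item {\it hereditarily uniformly lowerable} (\HUL) if, whenever
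$K\subseteq X$ is non-empty and compact, every $h\in[0,h(T,K)]$ is the
entropy of some non-empty compact subset of $K$ having at most one
limit point.
\end{enumerate}
\end{defn}

The main result of \cite{HYZ1} has two parts (Theorems 4.4 and 7.7
there, with non-invertible maps treated in an appendix).
\begin{enumerate}
\item[(A)] {\it A TDS with finite entropy is lowerable. The compact set
of entropy $h$ can be chosen to have dimensional entropy $h$ as well.}
\item[(B)] {\it A TDS is \HUL\ if and only if it is asymptotically
$h$-expansive.}
\end{enumerate}

The original proof of (A) uses the variational principle, the existence
of measure-theoretic factors with prescribed entropy, disintegration,
and a conditional Shannon--McMillan--Breiman theorem. In (B),
sufficiency uses the theorem of Boyle and Downarowicz \cite{BD} on
principal symbolic extensions and the relative variational principles.
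Necessity uses the variational principle and Katok's entropy formula
\cite{Ka}. Both directions also use the theory of entropy points
\cite{YZ}.

Later work extended these results with tools of the same kind. The
finiteness assumption in (A) was removed in \cite{HYZ2} by adding a
relative Sinai theorem to the argument. Wang \cite{W1} carried (A) and
(B) over to amenable groups, using relative entropy and quasi-symbolic
extensions. Wang \cite{W2} also showed that, for a homeomorphism with
finite entropy, entropy can be lowered inside every compact set. That
proof combines a selection lemma for trees with entropy points and
zero-dimensional principal extensions. The sets it constructs are
countable, so their dimensional entropy is zero. Huang and Li \cite{HL}
adapted the selection method to other growth scales.

Here we prove (A) and (B) directly from the definitions (Theorems
\ref{A} and \ref{B}); the extensions just listed are not treated. From
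measure theory we need only the basic properties of weak$^*$
convergence. The main point is Lemma \ref{record}. Consider the largest
size of an $(n,\delta)$-separated subset of a Bowen ball of order $n$
and radius $\ep$, divided by $e^{an}$. At a time $n$ when this quantity
sets a record, the uniform measure on an extremal set satisfies a
Frostman estimate with exponent $a$ at all earlier times. This
observation replaces all the theorems quoted above. Pruning a limit of
these measures gives (A). The fact that such a limit has no atoms gives
necessity in (B). When there are only finitely many records we get a
uniform bound instead, and this gives sufficiency. The other steps
adapt known ideas, several of them from \cite{HYZ1}, which are credited
where they appear.

\medskip
Section 2 contains the definitions and a lemma on unions of shrinking
sets. Section 3 contains the counting lemma. Part (A) is proved in
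section 4, and the two directions of (B) in sections 5 and 6.

\section{Preliminary}

Fix a TDS $(X,T)$. For $n\in\N=\{1,2,\dots\}$ let
$d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$, and let $\diam_n$ denote
diameter in this metric. For $\ep>0$ put
$$B_n(x,\ep)=\{y\in X:d_n(x,y)\le\ep\},\qquad
\Phi_\ep(x)=\bigcap_{n\in\N}B_n(x,\ep).$$
Each $B_n(x,\ep)$ is a compact neighborhood of $x$.

\subsection{Topological entropy}
A set is {\it $(n,\ep)$-separated} if $d_n(x,y)>\ep$ for any two of its
points $x\ne y$. Let $s_n(\ep,K)$ be the largest size of such a subset
of $K\subseteq X$, and put
$$s(\ep,K)=\limsup_{n\to\infty}\frac1n\log s_n(\ep,K),\qquad
h(T,K)=\sup_{\ep>0}s(\ep,K).$$
With $h_T^*(\ep)=\sup_{x\in X}h(T,\Phi_\ep(x))$, the system is {\it
asymptotically $h$-expansive} if $h_T^*(\ep)\to0$ as $\ep\to0$
\cite{B1,Mi}.

The number $s_n(\ep,K)$ is non-decreasing in $n$ and $K$,
non-increasing in $\ep$, and subadditive in $K$. Thus the entropy of a
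finite union is the largest of the entropies of its terms. Moreover:
\begin{enumerate}
\item[(S1)] $s_n(2\ep,K)\le1$ if $K\subseteq B_N(x,\ep)$ and $n\le N$.
\item[(S2)] $K$ is covered by $s_n(\ep,K)$ balls $B_n(x,\ep)$, namely
those centered at the points of a largest separated subset.
\item[(S3)] $s(\ep,X)<\infty$, because $s_n(\ep,X)\le M^n$ if $M$ sets
of diameter at most $\ep$ cover $X$.
\end{enumerate}

All our sets will be assembled by the next lemma. It is related to
\cite[Lemma 6.2]{HYZ1}, and the same three-term count appears for
finite sets in \cite[Lemma 3.5]{W2} and \cite{HL}.

\begin{lem}[{\bf Gluing Lemma}]\label{glue}
Let $0\le h<\infty$ and $x\in X$. Let $A_1,A_2,\dots$ be compact sets,
possibly empty, such that for every $k$
\begin{enumerate}
\item[(a)] $A_k\subseteq B_k(x,1/k)$;
\item[(b)] $h(T,A_k)\le h$;
\item[(c)] $s_n(2/k,A_k)\le e^{hn}$ for all $n\in\N$.
\end{enumerate}
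Then $A=\{x\}\cup\bigcup_kA_k$ is compact and $h(T,A)\le h$.
\end{lem}
\begin{proof}
By (a), each neighborhood of $x$ contains all but finitely many $A_k$,
so $A$ is compact. Let $n\ge m$. The point $x$ and all $A_k$ with $k>n$
lie in $B_n(x,1/m)$. Using (c) for $m\le k\le n$, we get
$$s_n(2/m,A)\le\sum_{k<m}s_n(2/m,A_k)+ne^{hn}+1.$$
By (b) it follows that $s(2/m,A)\le h$ for every $m$.
\end{proof}

\begin{rem}\label{sub}
If the $A_k$ are non-empty and $\diam A_k\to0$, then (a) can be arranged
by passing to a subsequence and renumbering. Indeed, a subsequence
shrinks to some point $x$, and each $B_k(x,1/k)$ is a neighborhood of
$x$. Renumbering only lowers indices, so it preserves (c) as well as (b).
\end{rem}

\subsection{Dimensional entropy}
This notion is due to Bowen \cite{B2}. Given a finite open cover
$\mathcal U$ of $X$ and $E\subseteq X$, let $n_{\mathcal U}(E)$ be the
supremum of the integers $n\ge0$ such that each $T^iE$, $0\le i<n$,
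lies in a member of $\mathcal U$. For non-empty $K\subseteq X$ and
$\lambda>0$ put
$$m_{\mathcal U}(K,\lambda)=\lim_{k\to\infty}\ \inf_{\mathcal E}
\sum_{E\in\mathcal E}e^{-\lambda n_{\mathcal U}(E)},$$
where $\mathcal E$ runs over the countable covers of $K$ by sets with
$n_{\mathcal U}(E)\ge k$. The {\it dimensional entropy} of $K$ is
$$h^B(T,K)=\sup_{\mathcal U}\ \inf\{\lambda>0:
m_{\mathcal U}(K,\lambda)=0\}.$$
It is monotone in $K$, and $h^B(T,K)\le h(T,K)$. To see the latter, let
$2\ep$ be less than a Lebesgue number of $\mathcal U$. For
$\lambda>h(T,K)$ the covers in (S2) give
$m_{\mathcal U}(K,\lambda)\le\liminf_n s_n(\ep,K)e^{-\lambda n}=0$.

\section{Distributing mass at record times}

This section produces the measures used in the rest of the paper. By a
{\it measure} we mean a Borel probability measure on $X$, not
necessarily invariant. Every sequence of measures has a weak$^*$
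convergent subsequence. If $\mu_n\to\mu$, then
$\mu(U)\le\liminf_n\mu_n(U)$ for open $U$. In particular, a closed set
which carries $\mu_n$ for all large $n$ also carries $\mu$.

\begin{defn}\label{exp}
Let $0<a<\infty$. A measure $\mu$ {\it has exponent $a$} (at scale
$\delta>0$) if, for all sufficiently large $n$,
$$\mu(A)\le e^{-an}\quad\text{for every Borel set $A$ with }
\diam_nA<\delta.$$
\end{defn}

It suffices to check this for open $A$, since any set with
$\diam_nA<\delta$ has an open neighborhood with the same property. A
measure with exponent $a$ has no atoms. The following lemma is standard.

\begin{lem}[{\bf Mass Distribution Principle}]\label{mass}
If $\mu$ has exponent $a$ and $K$ is a Borel set with $\mu(K)>0$, then
$h(T,K)\ge h^B(T,K)\ge a$.
\end{lem}
\begin{proof}
Let the members of $\mathcal U$ have diameter less than the scale
$\delta$. Then $\diam_n\overline E<\delta$ for
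$n\le n_{\mathcal U}(E)$. So $\mu(\overline E)\le
e^{-an_{\mathcal U}(E)}$ whenever $n_{\mathcal U}(E)$ is large or
infinite. Summing over a cover of $K$ gives
$m_{\mathcal U}(K,a)\ge\mu(K)>0$.
\end{proof}

Now we come to the key step.

\begin{lem}[{\bf Record Lemma}]\label{record}
Let $\ep,\delta,a>0$ and
$$u_n=\max_{x\in X}s_n(\delta,B_n(x,\ep)).$$
If the sequence $u_ne^{-an}$ is unbounded, then some $\Phi_\ep(x)$
carries a measure with exponent $a$.
\end{lem}
\begin{proof}
Since the sequence is unbounded, infinitely many $n$ satisfy
$u_me^{-am}\le u_ne^{-an}$ for all $m\le n$. For each such $n$ choose
$x_n\in X$ and an $(n,\delta)$-separated set
$E_n\subseteq B_n(x_n,\ep)$ with $u_n$ points. Let $\mu_n$ be the
uniform measure on $E_n$.

Let $1\le j<n$ and $\diam_jA<\delta$. Two points of $A\cap E_n$ can be
more than $\delta$ apart only at times $i\ge j$. So $T^j$ maps
$A\cap E_n$ injectively onto an $(n-j,\delta)$-separated subset of
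$B_{n-j}(T^jx_n,\ep)$, and
$$\mu_n(A)\le\frac{u_{n-j}}{u_n}\le e^{-aj}.$$

Pass to a subsequence with $x_n\to x$ and $\mu_n\to\mu$. For open $A$
the estimate passes to the limit, so $\mu$ has exponent $a$. For any
$j$ and $\ep'>\ep$, the closed set $B_j(x,\ep')$ eventually contains
$E_n$, and so it carries $\mu$. Hence $\mu(\Phi_\ep(x))=1$.
\end{proof}

\begin{cor}\label{dich}
Let $\ep>0$ and $0<a<\infty$.
\begin{enumerate}
\item If $a<h_T^*(\ep)$, then some $\Phi_\ep(x)$ carries a measure with
exponent $a$.
\item If $a>h_T^*(\ep)$, then for each $\delta>0$ there is $C<\infty$
such that
$$s_n(\delta,K)\le Ce^{an}s_n(\ep,K)\quad\text{for all }n\in\N
\text{ and }K\subseteq X.$$
In particular, $h(T,K)\le a+s(\ep,K)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Choose $y$ and $\delta$ with $s(\delta,\Phi_\ep(y))>a$. As
$\Phi_\ep(y)\subseteq B_n(y,\ep)$, the sequence $u_ne^{-an}$ is
unbounded, and Lemma \ref{record} applies.

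(2) By Lemma \ref{mass}, no $\Phi_\ep(x)$ carries a measure with
exponent $a$. So $u_n\le Ce^{an}$ for some $C$ by Lemma \ref{record}.
Now cover $K$ as in (S2).
\end{proof}

\begin{rem}
Part (2) is essentially Bowen's estimate \cite[Proposition 2.2]{B1},
which he proved by concatenating spanning sets. Part (1) is an instance
of a known principle: for a family of sets closed under magnification,
the largest counting dimension is also the largest Hausdorff dimension.
See \cite[Proposition III.1]{F1}, \cite[Proposition 1]{B2} and
\cite{F2}, and see \cite{OZ,HZ} for the dimensional entropy of fibres
and stable sets. Selecting record times is the device behind Pliss's
lemma \cite{P}. What matters here is that one short argument gives both
parts, in the form needed below.
\end{rem}

\section{Finite entropy implies lowerability}

In this section we prove (A). We start from a measure whose exponent is
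almost $h(T,X)$, and repeatedly keep only its heaviest pieces. Thinning
a tree of sets to lower its dimension is a classical method in fractal
geometry \cite{Fal}. Our tree is built from finer and finer partitions,
so that it controls entropy at every scale.

\begin{prop}\label{prune}
Suppose that $0<a<b<H=h(T,X)<\infty$. Then there is a measure $\nu$
with exponent $a$ whose support $Z$ satisfies $h(T,Z)\le b$.
\end{prop}
\begin{proof}
Put $\eta=(b-a)/3$ and $c=H+\eta-b>0$. For $\ep>\diam X$ we have
$h_T^*(\ep)=H$. So Corollary \ref{dich} (1) gives a measure $\mu$ with
exponent $H-\eta$, say at scale $3\delta$.

\medskip\noindent{\bf The tree.}
By (S2), for each $i\in\N$ there are an integer $L_i\ge i$ and a Borel
partition $\beta_i$ of $X$ into at most $e^{(H+\eta)L_i}$ cells of
$d_{L_i}$-diameter at most $\delta/i$. List the pairs $(L_i,\beta_i)$
in order, writing the $i$-th pair $iL_{i+1}$ times. Call the resulting
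sequence $(l_k,\alpha_k)_{k\in\N}$, and put $t_0=0$ and
$t_k=l_1+\dots+l_k$. Then
\begin{equation}\label{slow}
k/t_k\to0\quad\text{and}\quad t_{k+1}/t_k\to1.
\end{equation}
Indeed, $l_k\to\infty$, and $t_k\ge il_{k+1}$ when the $(k+1)$-st term
is a copy of the $(i+1)$-st pair. Define partitions $\gamma_0=\{X\}$ and
$\gamma_k=\gamma_{k-1}\vee T^{-t_{k-1}}\alpha_k$. The cells of
$\gamma_k$ have $d_{t_k}$-diameter at most $\delta$.

\medskip\noindent{\bf Pruning.}
Put $\nu_0=\mu$, and obtain $\nu_k$ from $\nu_{k-1}$ as follows. Each
$P\in\gamma_{k-1}$ of positive $\nu_{k-1}$-measure splits into at most
$e^{(b+c)l_k}$ cells of $\gamma_k$. Keep the $\lceil e^{bl_k}\rceil$
heaviest of them, or all of them if there are fewer. Their total mass
is at least $e^{-cl_k}\nu_{k-1}(P)$. On $P$, let $\nu_k$ be the
restriction of $\nu_{k-1}$ to the kept cells, rescaled to have mass
$\nu_{k-1}(P)$. On the null cells of $\gamma_{k-1}$ let $\nu_k$ vanish.
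By induction:
\begin{enumerate}
\item[(i)] $\nu_k\le e^{ct_k}\mu$;
\item[(ii)] $\nu_m(P)=\nu_k(P)$ for $P\in\gamma_k$ and $m\ge k$;
\item[(iii)] at most $2^ke^{bt_k}$ cells of $\gamma_k$ have positive
$\nu_k$-measure.
\end{enumerate}
Let $\nu$ be a weak$^*$ limit of a subsequence of $(\nu_k)$, and let
$Z$ be its support.

\medskip\noindent{\bf The exponent of $\nu$.}
Let $t_k\le n<t_{k+1}$, and let $A$ be open with $\diam_nA<\delta$. The
union $V$ of the cells of $\gamma_k$ meeting $A$ has
$\diam_{t_k}V<3\delta$. For large $k$, (ii), (i) and \eqref{slow} give
$$\nu(A)\le\nu_k(V)\le e^{ct_k}e^{-(H-\eta)t_k}
=e^{-(a+\eta)t_k}\le e^{-an}.$$

\medskip\noindent{\bf The entropy of $Z$.}
Fix $\ep>0$. Since $\delta/i\to0$, there is $\tau\in\N$, independent of
$k$, such that $\diam T^t\overline P\le\ep$ for all $P\in\gamma_k$ and
$\tau\le t<t_k$. Hence $s_{t_k}(\ep,\overline P)\le s_\tau(\ep,X)$. By
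(ii), the closures of the cells counted in (iii) cover $Z$. Therefore
$$s_n(\ep,Z)\le s_\tau(\ep,X)\,2^ke^{bt_k}\quad\text{for }
t_{k-1}<n\le t_k,$$
and $s(\ep,Z)\le b$ by \eqref{slow}.
\end{proof}

Gluing now gives the exact value.

\begin{thm}\label{A}
If $0\le h\le h(T,X)<\infty$, then some non-empty compact
$K\subseteq X$ satisfies $h^B(T,K)=h(T,K)=h$.
\end{thm}
\begin{proof}
For $h=0$ take a point. Otherwise choose $a_k\in(0,h)$ with $a_k\to h$.
By Proposition \ref{prune} there is a measure $\mu_k$ with exponent
$a_k$ whose support $Z_k$ has entropy less than $h$. Choose $N_k$ such
that $s_n(2/k,Z_k)\le e^{hn}$ for $n\ge N_k$, pick $z_k\in Z_k$, and put
$$A_k=Z_k\cap B_{N_k}(z_k,1/k).$$
Then $\mu_k(A_k)>0$, so $h^B(T,A_k)\ge a_k$ by Lemma \ref{mass}. The
sets $A_k$ satisfy (b) and (c) of Lemma \ref{glue}, by (S1) when
$n<N_k$. By Remark \ref{sub} we may assume (a) for some $x$. So
$K=\{x\}\cup\bigcup_kA_k$ is compact, and
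$h=\sup_ka_k\le h^B(T,K)\le h(T,K)\le h$.
\end{proof}

\section{Asymptotic $h$-expansiveness implies \HUL}

In this section we construct a convergent sequence with prescribed
entropy. As in \cite[Lemma 5.2]{HYZ1}, we stop at the first time when a
separated set reaches the desired size. This controls one scale, and
Corollary \ref{dich} (2) then controls the finer ones. Localizing
entropy at a point is an idea from \cite{YZ}, and a sequence of
parameters in which every value recurs is also used in \cite{W2}.

\begin{thm}\label{suff}
If $(X,T)$ is asymptotically $h$-expansive, then it is \HUL.
\end{thm}
\begin{proof}
Let $K$ be non-empty and compact, and let $0\le h\le h(T,K)$. By
Corollary \ref{dich} (2) and (S3), $h$ is finite. For $h=0$ take a
point, so assume $h>0$. There is $x\in K$ such that
$h(T,K\cap U)\ge h$ for every neighborhood $U$ of $x$. Otherwise, by
compactness, $K$ would be a finite union of sets of entropy less than
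$h$.

For each rational $a\in(0,h)$ fix $\ep_a>0$ with
$h_T^*(\ep_a)<(h-a)/2$. Let $(a_k)_{k\in\N}$ be a sequence of such
rationals in which each of them occurs infinitely often.

Fix $k$, and write $a=a_k$, $\ep=\ep_a$ and $c=(h-a)/2$. By Corollary
\ref{dich} (2) there is $C$ such that
\begin{equation}\label{fine}
s_n(2/k,E)\le Ce^{cn}s_n(\ep,E)\quad\text{for all }n\in\N
\text{ and }E\subseteq X.
\end{equation}
Choose $N\ge k$ with $e^{cN}\ge2C$, and put $Y=K\cap B_N(x,1/k)$. The
same corollary gives $s(\ep,Y)\ge h-c>a$. So there is a least
$n_k\ge N$ with $s_{n_k}(\ep,Y)\ge e^{an_k}$. Let $A_k\subseteq Y$ be an
$(n_k,\ep)$-separated set with exactly $\lceil e^{an_k}\rceil$ points.
Then
$$s_n(\ep,A_k)\le2e^{an}\quad\text{for all }n\ge N,$$
by the minimality of $n_k$ if $n<n_k$, and by the size of $A_k$ if
$n\ge n_k$. Now \eqref{fine} gives
$s_n(2/k,A_k)\le2Ce^{(a+c)n}\le e^{hn}$ for $n\ge N$. For $n<N$ we have
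$s_n(2/k,A_k)\le1$ by (S1).

Thus Lemma \ref{glue} applies to the finite sets $A_k$. The set
$A=\{x\}\cup\bigcup_kA_k\subseteq K$ is compact, has no limit point
other than $x$, and satisfies $h(T,A)\le h$. On the other hand, for
each rational $a\in(0,h)$ we have $s_{n_k}(\ep_a,A)\ge e^{an_k}$ for
infinitely many $k$, and $n_k\ge k$. So $h(T,A)\ge a$ for all such $a$,
and $h(T,A)=h$.
\end{proof}

\section{\HUL\ implies asymptotic $h$-expansiveness}

It remains to prove the converse. The obstruction is the one in Case 1
of the proof of \cite[Theorem 6.4]{HYZ1}: sets which stay small under
iteration, have increasing entropies, and shrink to a point lying in
none of them. The last requirement led there to a second case and to
the use of ergodic theory. Here it is easily met, because the measures
of Corollary \ref{dich} (1) have no atoms.

\begin{thm}\label{B}
A TDS is \HUL\ if and only if it is asymptotically $h$-expansive.
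\end{thm}
\begin{proof}
One direction is Theorem \ref{suff}. Suppose that $(X,T)$ is \HUL\ but
not asymptotically $h$-expansive. As $h_T^*$ is monotone, there is
$a\in(0,\infty)$ with $h_T^*(\ep)>a$ for all $\ep>0$. By Corollary
\ref{dich} (1), for each $k$ some set $D_k=\Phi_{1/k}(x_k)$ carries a
measure $\mu_k$ with exponent $a$. By (S1) and Remark \ref{sub}, after
passing to a subsequence of the pairs $(D_k,\mu_k)$, there is $x\in X$
such that
\begin{equation}\label{thin}
D_k\subseteq B_k(x,1/k)\quad\text{and}\quad s_n(2/k,D_k)=1
\quad\text{for all }k,n\in\N.
\end{equation}

Since $\mu_k(\{x\})=0$, removing a small open ball around $x$ from
$D_k$ leaves a compact set of positive $\mu_k$-measure. Its entropy is
at least $a$ by Lemma \ref{mass}. So \HUL\ provides a compact set
$A_k\subseteq D_k\setminus\{x\}$ with $h(T,A_k)=a(1-1/k)$. The set
$K=\{x\}\cup\bigcup_kA_k$ is compact and $h(T,K)\ge a$. By \HUL\ again,
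there is a compact $L\subseteq K$ with at most one limit point and
$h(T,L)=a$.

If $x$ is not a limit point of $L$, then
$L\subseteq\{x\}\cup A_1\cup\dots\cup A_m$ for some $m$, so $h(T,L)<a$.
If $x$ is a limit point of $L$, then it is the only one. The compact
sets $L\cap A_k$ do not contain $x$, so they are finite. By
\eqref{thin}, Lemma \ref{glue} applies to them with $h=0$, and gives
$h(T,L)=0$. Both cases contradict $h(T,L)=a$.
\end{proof}

\end{document}
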